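\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNn}{\R^{N\times n}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of the H\"older--Zygmund Estimate\\
for Degenerate Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

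\begin{abstract}
Schwarzacher proved that energy solutions of
$\partial_tu-\divergence(\abs{\nabla u}^{p-2}\nabla u)=-\divergence g$,
$p\ge2$, belong locally to $L^\infty(\mathcal C^1)$ when
$g\in L^\infty(\BMO)$, where $\mathcal C^1$ is the Zygmund class. We give
a short proof of this theorem, of its local estimate and of its weighted
version. The proof is a single induction. It shows that on each cylinder
of a shrinking sequence $\nabla u$ stays within a fixed mean distance of
a constant matrix, whose size determines the shape of the cylinder. The
only regularity results used are the DiBenedetto--Friedman estimate for
the homogeneous system and the linear Schauder estimate.
\end{abstract}

\section{Introduction}

This note concerns the interior regularity of maps
$u:I\times B\to\R^N$ that solve
\begin{equation}\label{eq}
 \partial_tu-\divergence(\abs{\nabla u}^{p-2}\nabla u)=-\divergence g,
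 \qquad p\ge2,
\end{equation}
where $I$ is an interval and $B\subset\R^n$ is a ball. Non-linear
Calder\'on--Zygmund theory, which goes back to Iwaniec~\cite{Iwa}, asks how
much of the regularity of $g$ is inherited by $\nabla u$. For \eqref{eq},
Acerbi and Mingione~\cite{AM} showed that $g\in L^{p'q}$ gives
$\nabla u\in L^{pq}$ locally, for $1\le q<\infty$. H\"older continuous data
were treated by Misawa~\cite{Mis} and by Kuusi and Mingione~\cite{KM}.
Between these results lies the endpoint $q=\infty$. For elliptic systems it
is described by $\BMO$, see \cite{DM,DKS}. For \eqref{eq} it was settled by
Schwarzacher~\cite{Sch}, with the following theorem. The notation is
explained in Section~\ref{sec:pre}.

\begin{theorem}[Schwarzacher]\label{thm:m}
Let $p\ge2$, let $g\in L^\infty(I,\BMO(B))$ and let $u$ solve \eqref{eq} on
$I\times B$. Then
$u\in L^\infty_{\rm loc}(I,\mathcal C^1_{\rm loc}(B))$. For every cylinder
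$Q_{2r}(t_0,x_0)\subset I\times B$ and every $t\in(t_0-r^2,t_0]$,
\begin{equation}\label{eq:main}
 [u(t)]_{\mathcal C^1(B_r)}+\frac1r\osc_{B_r}u(t)
 \le c\norm{g}_{L^\infty(I,\BMO(B))}^{\frac1{p-1}}
 +c\Big(\fint_{Q_{2r}}\abs{\nabla u}^p\Big)^{\frac12}+c,
\end{equation}
where $B_r=B_r(x_0)$ and $c=c(n,N,p)$.
\end{theorem}

The estimate in \cite[Theorem~1.1]{Sch} is printed with the full norm of
$u$ on the left and with $\norm{\nabla u}_{L^p(Q_{2r})}$ on the right. Read
literally, that inequality is false. The proof in \cite{Sch} yields a
seminorm on the left and the right hand side of \eqref{eq:main}, and
Remark~\ref{rem:form} shows that these corrections are necessary.

The difficulty is that $\nabla u$ may be unbounded. An example is the
stationary solution $u=u(x_1)$ with
$u'=\abs{\log\abs{x_1}}^{1/(p-1)}$ and $g=\abs{\nabla u}^{p-2}\nabla u$.
Hence the intrinsic cylinders must change shape as they shrink. This rules
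out the fixed geometry that shortens the recent proofs of Schauder
estimates in \cite{BDGLS,Ant}. The proof in \cite{Sch}, the only one known
to us, has four parts:
\begin{itemize}
\item a decay estimate for $\abs{\nabla h}^{(p-2)/2}\nabla h$ with $h$
 $p$-caloric, obtained by iterating the DiBenedetto--Friedman alternative;
\item the construction of a continuous family of sub-intrinsic cylinders
 from the energy of $u$;
\item a $\BMO$ estimate on this family, by a case analysis and an
 absorption argument;
\item a further case analysis that passes to time slices.
\end{itemize}

We replace these by one induction step. Fix a number $M$ of the size of
the right hand side of \eqref{eq:main}. Call a cylinder \emph{$M$-flat} if
$\nabla u$ is within $M$ of a constant matrix $A$ in $L^p$ mean, and the
cylinder is scaled with $\lambda=\max\{\abs A,M\}$. We show that an
$M$-flat cylinder contains another one, with the same vertex, the same $M$,
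and a radius smaller by a fixed factor. One step changes $A$ by at most
$cM$, so it changes $\lambda$ by at most a bounded factor. For this reason
the shape of the cylinders needs no separate control. Since $M$ need not
decay, no absorption argument is needed either. The comparison function
used in the step also provides the affine approximation on the time slice.
With a small change the same step gives the weighted theorem
\cite[Theorem~4.8]{Sch}, which is Theorem~\ref{thm:main} below.

The individual tools are known. Comparison with $p$-caloric functions is
used as in \cite{AM,Mis,KM}, and Lemma~\ref{lem:comp} is a simple form of
\cite[Lemma~4.2]{Sch}. Iterated affine approximation is the method of
Campanato and Caffarelli~\cite{Cam,Caf}; for degenerate parabolic equations
see \cite{TU,ASRT}. Linearizing where the gradient stays away from zero is
an idea of DiBenedetto and Friedman~\cite{DF}. Chains of cylinders with
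varying scaling appear in \cite{BD}, and cylinders scaled by the slope of
an affine map appear in partial regularity theory~\cite{BDM}. What is new
here, to our knowledge, is the induction hypothesis and the observation
that it suffices for Theorem~\ref{thm:m}. No result of \cite{Sch} is used.

Section~\ref{sec:pre} fixes notation and states the quoted results.
Section~\ref{sec:cal} contains one lemma on $p$-caloric functions. In
Section~\ref{sec:flat} we prove the induction step and the theorems. The
passage from affine approximation to second differences is recalled in the
appendix.

\section{Preliminaries}\label{sec:pre}

For $z=(t,x)$ and $r,\lambda>0$ we put
\[
 Q_r^\lambda(z):=(t-\lambda^{2-p}r^2,t]\times B_r(x),\qquad
 Q_r(z):=Q_r^1(z).
\]
The vertex is omitted when it is the origin or is clear from the context.
We write $\mean f_E=\fint_Ef$ for the mean value and
$S(\xi):=\abs\xi^{p-2}\xi$ for $\xi\in\RNn$. Since $p\ge2$,
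\begin{equation}\label{eq:mon}
 (S(\xi)-S(\zeta))\cdot(\xi-\zeta)\ge2^{2-p}\abs{\xi-\zeta}^p,\qquad
 DS(\xi)\zeta\cdot\zeta\ge\abs\xi^{p-2}\abs\zeta^2 .
\end{equation}
Let $I=(t_1,t_2]$ and $g\in L^{p'}(I\times B,\RNn)$. A \emph{solution} is a
map $u\in C(\overline I,L^2(B))\cap L^p(I,W^{1,p}(B))$ that satisfies
\eqref{eq} in the sense of distributions. It is \emph{$p$-caloric} if
$g=0$. Local solutions are covered by shrinking $I\times B$.

For a ball $D$ and a weight $\omega:(0,\infty)\to(0,\infty)$ let
\begin{align*}
 [f]_{\BMO_\omega(D)}&:=\sup_{B_\rho(x)\subset D}\frac1{\omega(\rho)}
 \fint_{B_\rho(x)}\abs{f-\mean f_{B_\rho(x)}},\\
 [f]_{\mathcal C^1(D)}&:=\sup_{x\pm e\in D,\ e\ne0}
 \frac{\abs{f(x+e)-2f(x)+f(x-e)}}{\abs e}.
\end{align*}
The choice $\omega\equiv1$ gives $\BMO$. The norm of $\mathcal C^1(D)$ is
$\norm f_{L^\infty(D)}+[f]_{\mathcal C^1(D)}$. We write
$\norm g_{L^\infty(I,\BMO_\omega(D))}$ for
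$\esssup_{t\in I}[g(t)]_{\BMO_\omega(D)}$, and membership in
$L^\infty(I,\mathcal C^1(D))$ likewise means that the norms of the time
slices are essentially bounded. We use the John--Nirenberg
inequality~\cite{JN} in the form
\begin{equation}\label{eq:JN}
 \fint_D\abs{f-\mean f_D}^{p'}\le c\,[f]_{\BMO(D)}^{p'} .
\end{equation}

On a cylinder $Q=J\times D$ the size of the datum is measured by
\[
 G(Q):=\norm g_{L^\infty(J,\BMO(D))}^{\frac1{p-1}} .
\]
If $u$ is a solution on $Q_r^\lambda(t_0,x_0)$, then
\begin{equation}\label{eq:scal}
 \tilde u(t,x):=\frac{u(t_0+\lambda^{2-p}r^2t,x_0+rx)}{\lambda r}
\end{equation}
is a solution on $Q_1$ with datum
$\lambda^{1-p}g(t_0+\lambda^{2-p}r^2t,x_0+rx)$. This change of variables
divides both $\nabla u$ and $G$ by $\lambda$, and it turns
$Q_{\theta r}^{\mu}(t_0,x_0)$ into $Q_\theta^{\mu/\lambda}$.

With $d((t,x),(s,y)):=\max\{\abs{t-s}^{1/2},\abs{x-y}\}$ we set
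\[
 \norm f_{\alpha,Q}:=\sup_Q\abs f+
 \sup_{z,z'\in Q,\ z\neq z'}\frac{\abs{f(z)-f(z')}}{d(z,z')^\alpha}.
\]
We quote two classical interior estimates, both for systems without right
hand side. The first is due to DiBenedetto and Friedman~\cite{DF}; see
\cite[Ch.~VIII, Theorem~5.1 and Ch.~IX, Theorem~1.1]{DiB}.

\begin{theorem}\label{thm:DF}
There are $\alpha\in(0,1)$ and $L\ge1$, depending only on $n,N,p$, such
that every $p$-caloric $h$ on $Q_1$ with
$\fint_{Q_1}\abs{\nabla h}^p\le3^p$ satisfies
$\norm{\nabla h}_{\alpha,Q_{1/2}}\le L$.
\end{theorem}

We fix any such pair $\alpha,L$ for the rest of the paper. The second
result is the Schauder estimate for linear systems in divergence form; see
\cite{Cam,Schlag,DZ}.

\begin{theorem}\label{thm:lin}
Let $\nu>0$, and let $\mathbb A(z)$, $z\in Q_{1/2}$, be linear maps of
$\RNn$ with $\mathbb A(z)\zeta\cdot\zeta\ge\nu\abs\zeta^2$ and
$\norm{\mathbb A}_{\alpha,Q_{1/2}}\le1/\nu$. Then every weak solution of
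$\partial_tw=\divergence(\mathbb A\nabla w)$ on $Q_{1/2}$ satisfies
\[
 \norm{\nabla w}_{\alpha,Q_{1/4}}
 \le c(n,N,\alpha,\nu)\norm{\nabla w}_{L^2(Q_{1/2})} .
\]
\end{theorem}

This is often stated with $\norm w_{L^2}$ on the right. The form above
follows by subtracting a constant from $w$ and using the Poincar\'e
inequality for solutions.

\section{An Estimate for $p$-Caloric Functions}\label{sec:cal}

Theorem~\ref{thm:DF} bounds the oscillation of $\nabla h$ in terms of the
size of $\nabla h$. We need a bound in terms of its distance from a
constant.

\begin{lemma}\label{lem:cal}
Let $A\in\RNn$ and $M>0$ satisfy $\max\{\abs A,M\}=1$. If $h$ is
$p$-caloric on $Q_1$ and
$\big(\fint_{Q_1}\abs{\nabla h-A}^p\big)^{1/p}\le2M$, then
\[
 \norm{\nabla h-A}_{\alpha,Q_{1/4}}\le C_0M,\qquad C_0=C_0(n,N,p)\ge1 .
\]
\end{lemma}

\begin{proof}
Since $\abs A+2M\le3$, Theorem~\ref{thm:DF} gives
$\norm{\nabla h}_{\alpha,Q_{1/2}}\le L$. Suppose that
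$\abs{\nabla h(z)-A}>\frac12$ for some $z\in Q_{1/2}$. Then
$\abs{\nabla h-A}>\frac14$ at all $z'\in Q_{1/2}$ with
$d(z,z')<(4L)^{-1/\alpha}$. The measure of this set is bounded below in
terms of $n,L,\alpha$. So the hypothesis forces $M\ge\delta$ for some
$\delta=\delta(n,N,p)\in(0,1)$.

Whenever $M\ge\delta$ we are done, because
$\norm{\nabla h-A}_{\alpha,Q_{1/2}}\le L+1\le(L+1)M/\delta$.

Let $M<\delta$. Then $\abs A=1$, and on $Q_{1/2}$ the gradient $\nabla h$
takes its values in the ball $\{\abs{\xi-A}\le\frac12\}$. On this ball
$\frac12\le\abs\xi\le\frac32$, so $\abs{DS}+\abs{D^2S}\le c$ there. The map
$w(t,x):=h(t,x)-Ax$ solves
\[
 \partial_tw=\divergence(S(\nabla h)-S(A))=\divergence(\mathbb A\nabla w),
 \qquad \mathbb A:=\int_0^1DS\big(A+s(\nabla h-A)\big)\,ds .
\]
We have $\norm{\mathbb A}_{\alpha,Q_{1/2}}\le cL$, and \eqref{eq:mon} gives
$\mathbb A\zeta\cdot\zeta\ge2^{2-p}\abs\zeta^2$. By Theorem~\ref{thm:lin}
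and $p\ge2$,
\[
 \norm{\nabla h-A}_{\alpha,Q_{1/4}}
 \le c\norm{\nabla h-A}_{L^2(Q_{1/2})}\le cM.\qedhere
\]
\end{proof}

\section{A Flatness Result for $p\ge2$}\label{sec:flat}

\subsection{Comparison}

\begin{lemma}\label{lem:comp}
Let $u$ solve \eqref{eq} on $Q_1$. There is a $p$-caloric $h$ on $Q_1$ with
\[
 \fint_{B_1}\abs{u(0)-h(0)}^2+\fint_{Q_1}\abs{\nabla u-\nabla h}^p
 \le\big(C_1G(Q_1)\big)^p,\qquad C_1=C_1(n,N,p)\ge1 .
\]
\end{lemma}

\begin{proof}
By the theory of monotone operators \cite[Ch.~2]{Lio} there is
$v\in C([-1,0],L^2(B_1))\cap L^p(-1,0;W^{1,p}_0(B_1))$ with $v(-1)=0$ and
\[
 \partial_tv-\divergence\big(S(\nabla u+\nabla v)-S(\nabla u)\big)
 =\divergence g=\divergence\big(g-\mean{g(t)}_{B_1}\big).
\]
Then $h:=u+v$ is $p$-caloric. Testing with $v$ and using \eqref{eq:mon} we
get
\[
 \frac12\int_{B_1}\abs{v(0)}^2+2^{2-p}\int_{Q_1}\abs{\nabla v}^p
 \le\int_{Q_1}\abs{g-\mean{g(t)}_{B_1}}\abs{\nabla v}.
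\]
By Young's inequality and \eqref{eq:JN}, the right hand side is at most
$2^{1-p}\int_{Q_1}\abs{\nabla v}^p+c\,G(Q_1)^{(p-1)p'}$. As $(p-1)p'=p$,
the claim follows.
\end{proof}

\subsection{From one flat cylinder to the next}

Let $u$ solve \eqref{eq} on $I\times B$.

\begin{definition}
Let $M>0$ and $A\in\RNn$. A cylinder $Q_r^\lambda(z)\subset I\times B$ is
\emph{$M$-flat with slope $A$} if
\[
 \lambda=\max\{\abs A,M\}\qquad\text{and}\qquad
 \Big(\fint_{Q_r^\lambda(z)}\abs{\nabla u-A}^p\Big)^{\frac1p}\le M .
\]
\end{definition}

We also fix an exponent $\gamma$ with
\begin{equation}\label{eq:gamma}
 0\le\gamma<\frac{\alpha}{1+\alpha\frac{p-2}2}.
\end{equation}
For Theorem~\ref{thm:m} only $\gamma=0$ is needed, and then $M'=M$ in the
next statement.

\begin{proposition}\label{pro:step}
There are $\theta,\eps\in(0,1)$, depending only on $n,N,p,\gamma$, with the
following property. Let $Q=Q_r^\lambda(t,x)$ be $M$-flat with slope $A$,
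and let $G(Q)\le\eps M$. Then:
\begin{enumerate}
\item[\rm(a)] there is an affine map $\ell$ with $\nabla\ell=A$ and
 $\big(\fint_{B_{r/4}(x)}\abs{u(t)-\ell}^2\big)^{1/2}\le c(n,N,p)Mr$;
\item[\rm(b)] for every $M'\in[\theta^\gamma M,M]$ there is an $M'$-flat
 cylinder $Q_{\theta r}^{\lambda'}(t,x)\subset Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose the constants. For $\theta\in(0,1)$ put
\[
 s:=(2C_0)^{\frac{p-2}2}\theta^{1-\gamma\frac{p-2}2},\qquad
 \kappa:=(2C_0)^{2-p}\theta^{n+2}.
\]
Condition \eqref{eq:gamma} says that
$\alpha(1-\gamma\frac{p-2}2)>\gamma$. We can therefore fix $\theta$, and
then $\eps$, so small that
\begin{equation}\label{eq:const}
 s\le\tfrac14,\qquad C_0s^\alpha\le\tfrac12\theta^\gamma,\qquad
 \kappa^{-\frac1p}C_1\eps\le\tfrac12\theta^\gamma .
\end{equation}
In particular $C_1\eps\le1$.

The statement is invariant under \eqref{eq:scal} if $A,M,M'$ are divided
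by $\lambda$. So we may assume that $Q=Q_1$ and $\max\{\abs A,M\}=1$.
Lemma~\ref{lem:comp} provides a $p$-caloric $h$ with
\begin{equation}\label{eq:close}
 \fint_{B_1}\abs{u(0)-h(0)}^2+\fint_{Q_1}\abs{\nabla u-\nabla h}^p
 \le(C_1\eps M)^p\le M^p\le M^2 .
\end{equation}
Thus $\big(\fint_{Q_1}\abs{\nabla h-A}^p\big)^{1/p}\le2M$, and
Lemma~\ref{lem:cal} gives
\begin{equation}\label{eq:h}
 \norm{\nabla h-A}_{\alpha,Q_{1/4}}\le C_0M .
\end{equation}

(a) Let $\ell(y):=h(0,0)+Ay$. By \eqref{eq:h} we have
$\abs{h(0,\cdot)-\ell}\le C_0M$ on $B_{1/4}$. Together with
\eqref{eq:close} this is the claim.

(b) Let $A':=\nabla h(0,0)$, $\lambda':=\max\{\abs{A'},M'\}$ and
$Q':=Q_\theta^{\lambda'}$. By \eqref{eq:h} we have $\abs{A'-A}\le C_0M$.
Since also $M\le\theta^{-\gamma}M'$, it follows that
\[
 \lambda'\le2C_0\qquad\text{and}\qquad
 1=\max\{\abs A,M\}\le\abs{A'}+C_0M\le2C_0\theta^{-\gamma}\lambda' .
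\]
The cylinder $Q'$ has radius $\theta\le s$ and height
$(\lambda')^{2-p}\theta^2$. The upper bound on $\lambda'$ therefore gives
$\abs{Q'}\ge\kappa\abs{Q_1}$, and the lower bound gives
$Q'\subset Q_s\subset Q_{1/4}$. By \eqref{eq:close}, \eqref{eq:h} and
\eqref{eq:const},
\begin{align*}
 \Big(\fint_{Q'}\abs{\nabla u-A'}^p\Big)^{\frac1p}
 &\le\Big(\frac1\kappa\fint_{Q_1}\abs{\nabla u-\nabla h}^p\Big)^{\frac1p}
 +\sup_{Q_s}\abs{\nabla h-\nabla h(0,0)}\\
 &\le\kappa^{-\frac1p}C_1\eps M+C_0s^\alpha M
 \le\theta^\gamma M\le M' .
\end{align*}
So $Q'$ is $M'$-flat with slope $A'$.
\end{proof}

\subsection{Main results}

We iterate Proposition~\ref{pro:step}. We allow weights $\omega$ for which
there is $c_1\ge1$ with
\begin{equation}\label{eq:omega}
 \omega(\rho)\le c_1\omega(r)\quad\text{and}\quad
 \omega(r)\le c_1\Big(\frac r\rho\Big)^\gamma\omega(\rho)
 \qquad\text{for }0<\rho\le r .
\end{equation}

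\begin{theorem}\label{thm:main}
Let $p\ge2$, assume \eqref{eq:gamma} and \eqref{eq:omega}, and put
$\omega':=\omega^{p-1}$. Let $u$ solve \eqref{eq} on $I\times B$ with
$g\in L^\infty(I,\BMO_{\omega'}(B))$. For a cylinder
$Q_{2R}^\mu=Q_{2R}^\mu(t_0,x_0)\subset I\times B$ with arbitrary $\mu>0$
put
\[
 \Gamma:=\norm g_{L^\infty(I,\BMO_{\omega'}(B_{2R}(x_0)))}^{\frac1{p-1}},
 \qquad
 \Lambda:=\mu+\Big(\mu^{2-p}\fint_{Q_{2R}^\mu}\abs{\nabla u}^p\Big)^{\frac12}.
\]
Then for all $(t,x)\in Q_R^\mu(t_0,x_0)$ and $0<\rho\le R/4$ there is an
affine map $\ell$, constant if $\rho=R/4$, such that
\begin{equation}\label{eq:blo}
 \frac1{\omega(\rho)}\Big(\fint_{B_\rho(x)}
 \Big|\frac{u(t)-\ell}{\rho}\Big|^2\Big)^{\frac12}
 \le c\,\Gamma+\frac{c\Lambda}{\omega(R)} .
\end{equation}
The constant depends only on $n,N,p,\gamma,c_1$.
\end{theorem}

\begin{proof}
We may assume that $c_1=1$. Indeed, the weight
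$\tilde\omega(r):=\sup_{\rho>0}\min\{1,(r/\rho)^\gamma\}\,\omega(\rho)$
satisfies \eqref{eq:omega} with constant $1$, and
$\omega\le\tilde\omega\le c_1\omega$. Put
\[
 K:=\frac\Gamma\eps+2^{\frac{n+2}2}\frac\Lambda{\omega(R)},\qquad
 r_j:=\theta^jR,\qquad M_j:=K\omega(r_j).
\]
By \eqref{eq:omega} we have $\theta^\gamma M_j\le M_{j+1}\le M_j$.

Fix $z=(t,x)\in Q_R^\mu(t_0,x_0)$. Since $M_0\ge\mu$, the cylinder
$Q_R^{M_0}(z)$ lies in $Q_{2R}^\mu$. Comparing the measures of the two
cylinders we find
\[
 \fint_{Q_R^{M_0}(z)}\abs{\nabla u}^p
 \le2^{n+2}\Big(\frac{M_0}\mu\Big)^{p-2}\fint_{Q_{2R}^\mu}\abs{\nabla u}^p
 \le2^{n+2}M_0^{p-2}\Lambda^2\le M_0^p .
\]
So $Q_R^{M_0}(z)$ is $M_0$-flat with slope $0$. Every cylinder
$Q\subset Q_{2R}^\mu$ of radius $r_j$ satisfies
$G(Q)\le\Gamma\omega(r_j)\le\eps M_j$. By induction,
Proposition~\ref{pro:step}(b) gives $M_j$-flat cylinders
$Q_{r_j}^{\lambda_j}(z)\subset Q_{2R}^\mu$ for all $j\ge0$. Part~(a) then
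gives affine maps $\ell_j$, with $\ell_0$ constant, such that
\[
 \Big(\fint_{B_{r_j/4}(x)}\abs{u(t)-\ell_j}^2\Big)^{\frac12}
 \le cK\omega(r_j)r_j .
\]
Given $\rho$, choose $j$ with $r_{j+1}<4\rho\le r_j$ and take
$\ell=\ell_j$. Since $r_j\le4\rho/\theta$ and
$\omega(r_j)\le(4/\theta)^\gamma\omega(\rho)$, we obtain \eqref{eq:blo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Apply Theorem~\ref{thm:main} with $\omega\equiv1$, $\gamma=0$, $\mu=1$ and
$R=r$. Lemma~\ref{lem:camp}, applied to $f=u(t)$, turns \eqref{eq:blo} into
\eqref{eq:main}. Finally,
\[
 \norm{u(t)}_{L^\infty(B_r)}\le\abs{\mean{u(t)}_{B_r}}+\osc_{B_r}u(t),
\]
and the mean value is bounded in $t$ because
$u\in C(\overline I,L^2(B))$. Hence
$u\in L^\infty_{\rm loc}(I,\mathcal C^1_{\rm loc}(B))$.
\end{proof}

\begin{remark}
If $Q_{2R}^\mu$ is sub-intrinsic, that is
$\fint_{Q_{2R}^\mu}\abs{\nabla u}^p\le\mu^p$, then $\Lambda\le2\mu$. In
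this case \eqref{eq:blo} is the estimate of \cite[Theorem~4.8]{Sch}. No
weights are lost. In \cite{Sch} the H\"older exponent, say $a$, refers to
the squared oscillation of $\abs{\nabla h}^{(p-2)/2}\nabla h$. This
quantity controls the $p$-th power of the oscillation of $\nabla h$, so we
may take $\alpha=a/p$. The weights admitted there satisfy \eqref{eq:omega}
with $\gamma<a/(p+pa\frac{p-2}2)$, which implies \eqref{eq:gamma}. For
$\omega(\rho)=\rho^\gamma$ with $\gamma>0$, Campanato's characterization of
H\"older spaces \cite[Section~1.7.2]{Tri} turns \eqref{eq:blo} into
$\nabla u\in L^\infty_{\rm loc}(I,C^\gamma_{\rm loc}(B))$.
\end{remark}

\begin{remark}\label{rem:form}
The form of \eqref{eq:main} is forced already when $g=0$. It suffices to
take $N=1$.

First, constants are solutions. So $\norm u_{L^\infty}$ cannot appear on
the left.

Second, for $p>2$ the exponent $\frac12$ cannot be lowered, in particular
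not to $\frac1p$. The function
$\phi(s):=\big(\frac{p-2}{p-1}\max\{s,0\}\big)^{(p-1)/(p-2)}$ satisfies
$(\phi')^{p-1}=\phi$. Hence $u_k(t,x):=k\phi(x_1+k^{p-2}t)$ is $p$-caloric
for every $k\ge1$. On $Q_2$ we have $\abs{\nabla u_k}\le ck$, and $u_k=0$
for $t\le-2k^{2-p}$. Therefore
\[
 \fint_{Q_2}\abs{\nabla u_k}^p\le ck^2,\qquad\text{while}\qquad
 \liminf_{t\to0}\,[u_k(t)]_{\mathcal C^1(B_1)}
 \ge k\,[\phi(x_1)]_{\mathcal C^1(B_1)}>0 .
\]

Third, the integral must be a mean value. Replacing $u$ by
$ru(t/r^2,x/r)$ preserves the equation and the Zygmund seminorm, but it
multiplies $\norm{\nabla u}_{L^p}$ by $r^{(n+2)/p}$. Letting $r\to0$ in an
estimate without the mean value would bound the seminorms of all $u_k$ by
one constant, which is impossible. For $p=2$ the same argument applies to
$u_k=k(x_1^2+2t)$.
\end{remark}

\appendix
\section{Affine Approximation and Second Differences}

The following is the easy half of the Campanato characterization of
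$\mathcal C^1$, see \cite[Section~1.7.2]{Tri}. We include the proof.

\begin{lemma}\label{lem:camp}
Let $f\in L^1(B_{2r},\R^N)$ and $K\ge0$. Suppose that for all $x\in B_r$
and $0<\rho\le r/4$ there is an affine map $\ell_{x,\rho}$, constant if
$\rho=r/4$, with $\fint_{B_\rho(x)}\abs{f-\ell_{x,\rho}}\le K\rho$. Then
$f$ has a continuous representative on $B_r$, and
\[
 [f]_{\mathcal C^1(B_r)}+\frac1r\osc_{B_r}f\le c(n)K .
\]
\end{lemma}

\begin{proof}
Put $f_\rho(y):=\mean f_{B_\rho(y)}$. The mean of an affine map over a ball
is its value at the center. So for $x,y\in B_r$ with
$\abs{x-y}\le\rho/2$,
\[
 \abs{f_\rho(x)-\ell_{x,\rho}(x)}\le K\rho,\qquad
 \abs{f_{\rho/2}(y)-\ell_{x,\rho}(y)}\le2^nK\rho .
\]
Taking $y=x$ gives $\abs{f_\rho-f_{\rho/2}}\le cK\rho$ on $B_r$. Hence the
continuous functions $f_{2^{-k}\rho}$ converge uniformly on $B_r$. Their
limit represents $f$, and $\abs{f-f_{\rho/2}}\le cK\rho$. Consequently
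\[
 \abs{f(y)-\ell_{x,\rho}(y)}\le cK\rho\qquad
 \text{for }x,y\in B_r,\ \abs{x-y}\le\rho/2 .
\]
For $\rho=r/4$ this shows that $\abs{f(x)-f(y)}\le cKr$ whenever
$\abs{x-y}\le r/8$. Dividing segments into $16$ equal parts we get
$\osc_{B_r}f\le cKr$.

Now let $x\pm e\in B_r$. If $\abs e>r/8$, the bound on the oscillation
gives $\abs{f(x+e)-2f(x)+f(x-e)}\le cK\abs e$. If $0<\abs e\le r/8$, the
same inequality follows from the last display with $\rho=2\abs e$, since
second differences of affine maps vanish.
\end{proof}

\end{document}
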